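\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Lap}{\Delta}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CIc}{\mathcal{C}_c^\infty}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}

\title[The Morawetz estimate at low frequency]{A short proof of the low
frequency Morawetz estimate on scattering manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Morawetz estimate of Vasy and Wunsch
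for low frequency waves on manifolds with large conic ends. Two
multiplier identities bound the Morawetz norm of a wave $v$ by its energy
plus the Morawetz norm of $(\Lap+V)v$. At low frequency, iterating this
bound produces a convergent geometric series. No estimates on resolvents
or spectral cutoffs are needed. Combined with finite propagation speed,
the same two identities also give the estimate of Vasy and Wunsch inside
the forward light cone.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short, self-contained proof of the theorem of
Vasy and Wunsch \cite{VW} that the Morawetz estimate \cite{Morawetz} holds
for low frequency waves on any scattering manifold of dimension at least
four. We then use the same tools to recover their local estimate in the
forward light cone.

Trapped rays rule out an estimate of this kind at high frequency
\cite{Ralston}. In the multiplier method, the compact part of the manifold
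contributes an error term which has no sign. At low frequency this error
can be absorbed, whatever the geometry, and our aim is to show how little
is needed to absorb it.

Let $(X,g)$ be a connected $n$-dimensional scattering manifold with a
long-range metric. Thus $g$ approaches a conic metric $dr^2+r^2h$ on the
ends $(r_0,\infty)\times Y$; the precise assumptions, which are those of
\cite{VW}, are in \S\ref{sec:setting}. We extend $r$ to a smooth function
$r\geq2$ on $X$, and fix a cutoff $\chi_1$ which is supported in the ends
and equals $1$ outside a compact set. Let $V\geq0$ be a symbol of order
$-2-\nu$, $\nu>0$, and let $\Lap$ be the nonnegative Laplacian. For
$\psi\in\CIc((0,\infty))$, set
$$
P=\Lap+V,\qquad \Box+V=\pa_t^2+P,\qquad \Psi_H=\psi(H^2P).
$$
We write $\norm{\cdot}$ for the norm of $L^2(X,dg)$, $\nabla$ for the
spatial gradient, $\nabla_Y$ for the gradient on $(Y,h)$, and
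$\Upsilon_k=\{2^k\leq r\leq2^{k+1}\}$, $k\geq1$.

\begin{thm}\label{thm1}
Let $n\geq4$, and let $u$ solve
$$
(\Box+V)u=f\in L^1(\RR;L^2(X)),\qquad
u|_{t=0}=u_0\in H^1,\quad \pa_tu|_{t=0}=u_1\in L^2.
$$
Put $\E(0)=\norm{\Psi_Hu_0}_{H^1}^2+\norm{\Psi_Hu_1}^2$. Then for $H\geq H_0$,
\begin{multline}\label{eq:main}
\int_0^\infty\Big(\norm{r^{-3/2}\Psi_Hu}^2
+\norm{\chi_1r^{-3/2}\nabla_Y\Psi_Hu}^2\Big)\,dt\\
+\sup_{k\geq1}\int_0^\infty\norm{r^{-1/2}\nabla\Psi_Hu}_{L^2(\Upsilon_k)}^2\,dt
\leq C\E(0)+C\Big(\int_0^\infty\norm{f}\,dt\Big)^2.
\end{multline}
The constants $H_0$ and $C$ are independent of $u$ and $H$.
\end{thm}

This contains both versions of the main theorem of \cite{VW}, namely
Theorems~1.1 and~1.1$'$ there. Indeed, the supremum controls the
$\ell^\infty$ norm of $\chi_1r^{-1/2}\pa_r\Psi_Hu$ over the shells. It
controls $\int\norm{\chi_0\nabla\Psi_Hu}^2\,dt$, where $\chi_0=1-\chi_1$,
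since $\supp\chi_0$ meets finitely many shells. It controls
$\int\norm{\chi_1(\log r)^{-1}r^{-1/2}\pa_r\Psi_Hu}^2\,dt$ since
$\sum k^{-2}<\infty$. The $\ell^1$ norm of $r^{1/2}f$ on the right side of
Theorem~1.1$'$ is not needed. Our proof applies equally to any bounded
Borel function $\psi$ of compact support.

The second result is \cite[Theorem~1.2]{VW}. Fix $0<\delta<1$ and let
$$
\Omega_\gamma=\{t>1/\delta,\ r<\gamma t\},\qquad \Omega=\Omega_\delta.
$$
We call a function \emph{tempered} if it lies in
$(tr)^mL^2((1/\delta,\infty)\times X)$ for some $m$.

\begin{thm}\label{thm2}
Let $n\geq3$ and $0<\sigma<1/2$. There is $H_0$ such that the following
holds for $H\geq H_0$ and $\kappa\in\RR$. If $u$ and $f$ are
tempered,\footnote{Some growth condition is needed to define $\Psi_Hu$. It
is implicit in the statement in \cite{VW}, and is used in the proof there.
That proof works with $\Psi_Hf$ in place of $f$. We use $f$ only through
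\eqref{eq:fH} below, so the hypothesis may be imposed on $\Psi_Hf$ instead.
As in \cite{VW}, $H_0$ depends on $\sigma$.} $(\Box+V)u=f$, and
$$
\nabla_{t,x}\Psi_Hu\in t^\kappa L^2(\Omega),\qquad
f\in r^{-1/2}t^{\kappa-1/2}L^2(\Omega),
$$
then
$$
\nabla_{t,x}\Psi_Hu\in t^\kappa(r/t)^\sigma L^2(\Omega),\qquad
\Psi_Hu\in t^\kappa r(r/t)^\sigma L^2(\Omega).
$$
\end{thm}

The proof of Theorem~\ref{thm1} occupies \S\S\ref{sec:elliptic}
and~\ref{sec:global}. Write $\cM(v)$ for the Morawetz norm of a wave $v$ on
a finite time interval, and $D(v)$ for the size of its data. The usual
radial multiplier bounds $\cM(v)$ by $D(v)$ and a compactly supported
error. A superharmonic multiplier bounds that error by
$\ep\cM(v)+C_\ep\cM(Pv)$. Hence, at all frequencies,
\begin{equation}\label{eq:idea}
\cM(v)\leq C_0\big(D(v)+\cM(Pv)\big).
\end{equation}
We make no attempt to compare $\cM(Pv)$ with $\cM(v)$, which would require
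commuting spectral cutoffs with weights. Instead we observe that $Pv$ is
another wave, and apply \eqref{eq:idea} to it. If $v$ has spectral support
in $[0,\lambda]$, then $D(P^jv)\leq\lambda^jD(v)$, and so the iteration
converges as soon as $C_0\lambda<1$.

In \cite{VW} the error is absorbed by means of bounds, uniform in $H$, on
the conjugated cutoffs $r^{-s-\rho}\Psi_Hr^s$. These rest on the weighted
inequalities of \cite{VW0}, a chain of weighted resolvent estimates,
interpolation, and the Helffer--Sj\"ostrand formula. The iteration and
Lemma~\ref{lemma:elliptic} replace all of this. From \cite{VW} we keep the
general form of the commutator computation, and the weight $r^{1-2\sigma}$
in \S\ref{sec:local}, but we use none of the results of \cite{VW0,VW}.

There is a good deal of related work. Rodnianski--Tao \cite{RT0} treat the
low frequencies of the Schr\"odinger flow by a Poincar\'e-type inequality.
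Low energy resolvent bounds on asymptotically conic manifolds were obtained
by Rodnianski--Tao \cite{RT}, Bouclet--Royer \cite{BR} and Vasy
\cite{Vasy}. Closest to our argument are the low frequency estimates of
Moschidis \cite[\S6]{Moschidis} and Metcalfe--Sterbenz--Tataru \cite{MST}
on asymptotically flat spacetimes. In particular, \eqref{eq:idea} is an
analogue of an estimate in \cite{MST} whose error term involves $\pa_tv$.
In those papers the error is absorbed by localizing in the frequency dual
to $t$. Zeroth order multipliers whose Laplacian has a sign are a standard
device, and the weight $r/(r+\Lambda)$ comes from Rodnianski's appendix to
\cite{Sterbenz} and from Metcalfe--Sogge \cite{MS}. What we add is the
iteration in powers of $P$, which we have not seen used for this purpose,
and the resulting short proof.

\section{An elliptic estimate}\label{sec:elliptic}

\subsection{Notation and setting}\label{sec:setting}
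The manifold $X$ has no boundary, and outside a compact set it is
$(r_0,\infty)\times Y$, with $Y$ closed and possibly disconnected. A smooth
function $a$ on $X$ belongs to $S^m$ if
$(r\pa_r)^j\pa_y^\alpha a=O(r^m)$ for all $j,\alpha$. We assume that
$0\leq V\in S^{-2-\nu}$ and that on the ends
$$
g=dr^2+r^2h+g_1,
$$
where $h$ is a metric on $Y$ and the coefficients of $g_1$ in the frame
$dr,r\,dy$ lie in $S^{-\nu}$. In \cite{VW}, $h$ may depend smoothly on
$1/r$. Taking $\nu\leq1$, we can move this dependence into $g_1$.

For the exact cone, $\abs{\nabla r}=1$ and $\nabla^2r=rh$. The term $g_1$
changes the Levi-Civita connection by a tensor of order $-1-\nu$. Therefore
\begin{equation}\label{eq:r}
\abs{\nabla r}^2-1\in S^{-\nu},\qquad \Lap r+\frac{n-1}r\in S^{-1-\nu},
\end{equation}
and
\begin{equation}\label{eq:hess}
\begin{aligned}
\nabla^2r(\nabla v,\nabla v)&=r^{-3}\abs{\chi_1\nabla_Yv}^2
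+O(r^{-1-\nu})\abs{\nabla v}^2,\\
\abs{\nabla r\cdot\nabla v}^2&=\abs{\nabla v}^2-r^{-2}\abs{\chi_1\nabla_Yv}^2
+O(r^{-\nu})\abs{\nabla v}^2.
\end{aligned}
\end{equation}
These statements hold on all of $X$, being trivial on compact sets.

Since $X$ is complete, $P$ is essentially self-adjoint on $\CIc(X)$
\cite{Chernoff}, and $P\geq0$. Since $P$ is real, we take all functions to
be real valued. Integrals over $X$ are with respect to $dg$.

\subsection{Estimates}
Let $n\geq3$. As $X$ is connected, we have the Poincar\'e inequality: given
a compact set $K$ and a nonempty bounded open set $U$, there is a compact
set $K_1$ such that
\begin{equation}\label{eq:poincare}
\norm{v}_{H^1(K)}\lesssim\norm{\nabla v}_{L^2(K_1)}+\norm{v}_{L^2(U)}.
\end{equation}
For $v\in\CIc(X)$, integration by parts along each ray of the ends gives
$$
(n-2)\int_{r_0}^\infty v^2r^{n-3}\,dr\leq
2\int_{r_0}^\infty\abs{v\,\pa_rv}\,r^{n-2}\,dr.
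$$
By Cauchy--Schwarz, \eqref{eq:poincare} and density, Hardy's inequality
follows:
\begin{equation}\label{eq:hardy}
\norm{r^{-1}v}\lesssim\norm{\nabla v},\qquad v\in H^1(X).
\end{equation}

The next lemma says that where $Pv$ is small, $v$ cannot concentrate on a
compact set.

\begin{lemma}\label{lemma:elliptic}
Let $b<n/2$, $\ep>0$, and let $K\subset X$ be compact. There are a compact
set $K'$ and a constant $C$ such that for all $v\in H^2_{\mathrm{loc}}(X)$,
$$
\norm{v}_{H^1(K)}\leq\ep\norm{r^{-b}v}_{L^2(K')}+C\norm{Pv}_{L^2(K')}.
$$
\end{lemma}

\begin{proof}
Choose $a>0$ with $2b-2<a<n-2$. Let $\zeta$ be smooth and nondecreasing,
equal to $0$ on $(-\infty,R]$ and to $1$ on $[2R,\infty)$, and put
$q=\int_r^\infty\zeta(\rho)\rho^{-a-1}\,d\rho>0$. By \eqref{eq:r},
$$
\Lap q=\zeta'(r)r^{-a-1}\abs{\nabla r}^2
+\big(n-2-a+O(r^{-\nu})\big)\zeta(r)r^{-a-2}.
$$
Fix $R$ large. Then $\Lap q\geq0$ everywhere, and $\Lap q>0$ for $r\geq2R$.

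Let $\chi\geq0$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. For large $L$ put $q_L=\chi(r/L)q$ and $K'=\{r\leq2L\}$.
Green's formula gives
$$
\ang{Pv,q_Lv}=\int q_L\big(\abs{\nabla v}^2+Vv^2\big)+\tfrac12(\Lap q_L)v^2.
$$
By \eqref{eq:poincare} with $U=\{2R<r<3R\}$, the region $r\leq L$
contributes at least $c\norm{v}_{H^1(K)}^2$, with $c>0$ independent of $L$.
On $L\leq r\leq2L$ we have
$\abs{\Lap q_L}\lesssim L^{-a-2}\lesssim L^{2b-2-a}r^{-2b}$. Hence
$$
\norm{v}_{H^1(K)}^2\leq CL^{2b-2-a}\norm{r^{-b}v}_{L^2(K')}^2
+C_L\norm{Pv}_{L^2(K')}\norm{r^{-b}v}_{L^2(K')}.
$$
The exponent of $L$ is negative. Fix $L$ large and apply Young's inequality
to the last term.
\end{proof}

\section{Global Morawetz estimate}\label{sec:global}

We begin with the usual commutator computation. For a smooth function
$F(r)$, let $Z=F(r)\nabla r$ and
$$
A_F=Z+\tfrac12\dive Z,\qquad
W_F=-\frac14\Big(\pa_r^2+\frac{n-1}r\pa_r\Big)\Big(F'+\frac{n-1}rF\Big).
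$$
The operator $A_F$ is skew-symmetric. For powers of $r$,
\begin{equation}\label{eq:W}
W_{r^s}=\tfrac14(n-1+s)(1-s)(n-3+s)\,r^{s-3}.
\end{equation}

\begin{lemma}\label{lemma:comm}
Suppose $\abs{F^{(j)}}\leq Br^{s-j}$ for $0\leq j\leq3$. Then for
$v\in\CIc(X)$ we have $\abs{A_Fv}\leq Cr^s(\abs{\nabla v}+r^{-1}\abs{v})$ and
\begin{multline*}
\ang{Pv,A_Fv}\geq\int F'\abs{\nabla v}^2
+(F-rF')r^{-3}\abs{\chi_1\nabla_Yv}^2+W_Fv^2\\
-C\int r^{s-1-\nu}\big(\abs{\nabla v}^2+r^{-2}v^2\big),
\end{multline*}
where $C$ depends on $F$ only through $B$.
\end{lemma}

\begin{proof}
Integrating by parts,
$$
\ang{Pv,A_Fv}=\int F'\abs{\nabla r\cdot\nabla v}^2
+F\,\nabla^2r(\nabla v,\nabla v)
+\big(\tfrac14\Lap\dive Z-\tfrac12ZV\big)v^2.
$$
Insert \eqref{eq:hess} in the first two terms. Since
$\dive Z=F'\abs{\nabla r}^2-F\Lap r$, \eqref{eq:r} gives
$\dive Z=O(r^{s-1})$ and $\frac14\Lap\dive Z=W_F+O(r^{s-3-\nu})$. Finally,
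$ZV=O(r^{s-3-\nu})$.
\end{proof}

For the rest of this section let $n\geq4$. For $\Lambda\geq1$ we take
$$
F=1+\eta\Big(\frac r{r+\Lambda}-r^{-\nu/2}\Big),\qquad
F'=\eta\Big(\frac\Lambda{(r+\Lambda)^2}+\frac\nu2r^{-1-\nu/2}\Big).
$$
Uniformly in $\Lambda$, $F=1+O(\eta)$ and $r^jF^{(j)}=O(\eta)$ for
$j=1,2,3$. By \eqref{eq:W}, $W_1\geq\frac34r^{-3}$. So we can fix $\eta>0$
such that $F-rF'\geq\frac12$ and $W_F\geq\frac12r^{-3}$. Because
$F'\gtrsim r^{-1-\nu/2}$, the error in Lemma~\ref{lemma:comm} (with $s=0$)
is then absorbed by the main terms outside a compact set $K$. Thus
\begin{equation}\label{eq:coercive}
m(v):=\int F'\abs{\nabla v}^2+r^{-3}\abs{\chi_1\nabla_Yv}^2+r^{-3}v^2
\lesssim\ang{Pv,A_Fv}+\norm{v}_{H^1(K)}^2,
\end{equation}
with $K$ and the constant independent of $\Lambda$. By density,
\eqref{eq:coercive} holds for all $v$ in the domain of $P$.

For $\lambda>0$ let $\cH_\lambda$ be the range of the spectral projection
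$1_{[0,\lambda]}(P)$. Let $\cW_\lambda$ be the space of
$v\in\mathcal{C}^1([0,\infty);\cH_\lambda)$ with
$(\Box+V)v\in L^1([0,\infty);L^2)$. Since $P$ is bounded on $\cH_\lambda$,
such $v$ have $v_{tt}\in L^1_{\mathrm{loc}}([0,\infty);\cH_\lambda)$, which
justifies the differentiations below. Fix $T<\infty$ and define
\begin{gather*}
E(t)=\norm{v_t(t)}^2+\norm{P^{1/2}v(t)}^2,\qquad
D(v)=E(0)^{1/2}+\int_0^\infty\norm{(\Box+V)v}\,dt,\\
\cM(v)=\Big(\int_0^Tm(v(t))\,dt\Big)^{1/2}.
\end{gather*}
From $E'=2\ang{(\Box+V)v,v_t}$ we get $E(t)^{1/2}\leq D(v)$. As $V\geq0$,
Hardy's inequality \eqref{eq:hardy} then gives
\begin{equation}\label{eq:crude}
\norm{v_t(t)}+\norm{A_Fv(t)}\lesssim D(v),\qquad
\cM(v)\lesssim T^{1/2}D(v).
\end{equation}

\begin{prop}\label{prop:step}
There is $C_0$, independent of $T$, $\Lambda$ and $\lambda$, such that
$$
\cM(v)\leq C_0\big(D(v)+\cM(Pv)\big),\qquad v\in\cW_\lambda.
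$$
\end{prop}

\begin{proof}
Since $\ang{v_t,A_Fv_t}=0$,
$$
\ang{Pv,A_Fv}=\ang{(\Box+V)v,A_Fv}-\frac d{dt}\ang{v_t,A_Fv}.
$$
Integrate over $[0,T]$. By \eqref{eq:coercive} and \eqref{eq:crude},
$$
\cM(v)^2\lesssim D(v)^2+\int_0^T\norm{v}_{H^1(K)}^2\,dt.
$$
By Lemma~\ref{lemma:elliptic} with $b=3/2<n/2$, the last integral is at
most $2\ep^2\cM(v)^2+C_\ep\cM(Pv)^2$. Since $\cM(v)$ is finite, it remains
to take $\ep$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\lambda=1/(2C_0)$. On $\cH_\lambda$ the operator $P$ has norm at most
$\lambda$, and it commutes with $\Box+V$ and $P^{1/2}$. So $P$ maps
$\cW_\lambda$ to itself, and $D(Pv)\leq\lambda D(v)$. Apply
Proposition~\ref{prop:step} to $v,Pv,\dots,P^{N-1}v$, and then
\eqref{eq:crude} to $P^Nv$:
$$
\cM(v)\leq\sum_{j=0}^{N-1}C_0^{j+1}D(P^jv)+C_0^N\cM(P^Nv)
\leq\big(2C_0+CT^{1/2}2^{-N}\big)D(v).
$$
Letting $N\to\infty$ gives $\cM(v)\leq2C_0D(v)$, for all $T$ and $\Lambda$.

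If $H$ is so large that $\supp\psi\subset[0,\lambda H^2]$, then $v=\Psi_Hu$
belongs to $\cW_\lambda$, and
$D(v)\lesssim\E(0)^{1/2}+\int_0^\infty\norm{f}\,dt$. For $\Lambda=2^k$ we
have $F'\geq\eta/(9r)$ on $\Upsilon_k$. Letting $T\to\infty$ and taking the
supremum over $k$ gives \eqref{eq:main}.
\end{proof}

\section{A local Morawetz estimate}\label{sec:local}

We now prove Theorem~\ref{thm2}; nothing here is needed for
Theorem~\ref{thm1}. Let $n\geq3$ and $0<\sigma<1/2$, and write
$\norm{\cdot}_M$ for the $L^2$ norm on $M=\RR\times X$. The two multipliers
give the following analogue of Proposition~\ref{prop:step}.

\begin{prop}\label{prop:spacetime}
There is a compact set $K'\subset X$ such that for all compactly supported
$w\in H^2(M)$,
$$
\cN(w):=\norm{r^{-\sigma}\nabla_{t,x}w}_M+\norm{r^{-1-\sigma}w}_M
\lesssim\norm{r^{1-\sigma}(\Box+V)w}_M+\norm{Pw}_{L^2(\RR\times K')}.
$$
\end{prop}

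\begin{proof}
We may assume $w\in\CIc(M)$. Put $G=\norm{r^{1-\sigma}(\Box+V)w}_M$, and
let $\cN_0$ be $\cN(w)$ with the time derivative omitted. Take $F=r^s$ with
$s=1-2\sigma\in(0,1)$. Then $F-rF'\geq0$, and $F'$ and $W_F$ are positive
multiples of $r^{-2\sigma}$ and $r^{-2-2\sigma}$, by \eqref{eq:W}. Also
$\ang{w_{tt},A_Fw}_M=-\ang{w_t,A_Fw_t}_M=0$. Integrating
Lemma~\ref{lemma:comm} in $t$ therefore gives, for some compact $K$,
$$
\cN_0^2\lesssim G\cN_0+\int\norm{w}_{H^1(K)}^2\,dt.
$$
Lemma~\ref{lemma:elliptic} with $b=1+\sigma<n/2$ now gives the claimed
bound for $\cN_0$. For the time derivative, integrate by parts:
\begin{equation*}
\norm{r^{-\sigma}w_t}_M^2=\ang{Pw-(\Box+V)w,r^{-2\sigma}w}_M
\lesssim\cN_0^2+G\cN_0.\qedhere
\end{equation*}
\end{proof}

The hypotheses of Theorem~\ref{thm2} hold only in a cone, so we need to
know that spectral cutoffs are nearly local. We follow
Cheeger--Gromov--Taylor \cite{CGT} and use finite propagation speed
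\cite{Chernoff}: the support of $\cos(\tau\sqrt P)z$ lies within distance
$\abs{\tau}$ of the support of $z$.

\begin{lemma}\label{lemma:weight}
Let $\phi\in\CIc(\RR)$ and $\beta\in\RR$. Uniformly in $H\geq1$ and
$\rho\geq0$,
$$
\norm{\omega\,\phi(H^2P)z}\lesssim\norm{\omega z},\qquad
\omega=\big(H+(r-\rho)_+\big)^\beta.
$$
\end{lemma}

\begin{proof}
By Fourier inversion, $\phi(H^2P)=\int k(\tau)\cos(\tau H\sqrt P)\,d\tau$,
with $k$ a Schwartz function independent of $H$. For each $\tau$, cut $X$
into shells $\{j\ell\leq r<(j+1)\ell\}$ of width
$\ell=H(1+\abs{\tau})\sup\abs{\nabla r}$. The contraction
$\cos(\tau H\sqrt P)$ couples each shell only to itself and its two
neighbors. On three consecutive shells, $\omega$ varies by a factor
$O((1+\abs{\tau})^{\abs{\beta}})$. So the norm of $\cos(\tau H\sqrt P)$ on
$L^2(\omega^2\,dg)$ is $O((1+\abs{\tau})^{\abs{\beta}})$, which is
integrable against $\abs{k}$.
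\end{proof}

In particular $\phi(H^2P)$ acts on tempered functions, and by duality it
commutes with $\pa_t$ and $P$ there. For fixed $H$, tempered $z$, and
$0<\gamma'<\gamma$, we have
\begin{align}
z=0\text{ on }\Omega_\gamma\ &\Longrightarrow\
\phi(H^2P)z\in t^{-N}L^2(\Omega_{\gamma'})\text{ for all }N,
\label{eq:far}\\
z\in r^\alpha t^\kappa L^2(\Omega_\gamma)\ &\Longrightarrow\
\phi(H^2P)z\in r^\alpha t^\kappa L^2(\Omega_{\gamma'}).\label{eq:near}
\end{align}
For \eqref{eq:far}, apply the lemma at time $t$ with $\rho=\gamma't$ and
$\beta$ very negative. Then $\omega$ is constant on $r\leq\gamma't$, and
$\omega\lesssim(tr)^{\beta/2}$ on $r\geq\gamma t$. For \eqref{eq:near},
apply the lemma with $\rho=0$, $\beta=-\alpha$ to $1_{\Omega_\gamma}z$, and
\eqref{eq:far} to the remainder.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $v=\Psi_Hu$. Both $v$ and $Pv$ are tempered, and by \eqref{eq:near},
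\begin{equation}\label{eq:fH}
(\Box+V)v=\Psi_Hf\in r^{-1/2}t^{\kappa-1/2}L^2(\Omega_{\delta/2}).
\end{equation}
Thus $v_{tt}$ and $Pv$ are locally in $L^2$ on $\Omega_{\delta/2}$, so
$v\in H^2_{\mathrm{loc}}(\Omega_{\delta/2})$ by elliptic regularity.

We first show that
\begin{equation}\label{eq:apriori}
v\in t^{\kappa+1}L^2(\Omega).
\end{equation}
Let $\bar v(t)=t^{-1}\int_{4t}^{5t}v\,d\tau$. The dilations
$t\mapsto\mu t$, $1\leq\mu\leq5$, act boundedly on $t^\kappa L^2(\Omega)$,
and for $\mu\geq4$ they send $\Omega_{2\delta}$ into $\Omega_{\delta/2}$.
Hence
$$
P\bar v=t^{-1}\Big(\int_{4t}^{5t}\Psi_Hf\,d\tau-v_t(5t)+v_t(4t)\Big)
\in t^\kappa L^2(\Omega_{2\delta}).
$$
Since $0\notin\supp\psi$, we have $\bar v=H^2\phi(H^2P)P\bar v$ for any
$\phi\in\CIc(\RR)$ with $\phi(\mu)=1/\mu$ on $\supp\psi$. So
$\bar v\in t^\kappa L^2(\Omega)$ by \eqref{eq:near}. Since
$\abs{v-\bar v}\leq\int_t^{5t}\abs{v_t}\,d\tau$, \eqref{eq:apriori} follows.

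Now take $\theta\in\CIc((1/2,4))$ equal to $1$ on $[1,2]$, and $\chi$ as in
the proof of Lemma~\ref{lemma:elliptic}. For large $T$ set
$$
w=\theta(t/T)\,\chi\big(8r/(\delta T)\big)\,v.
$$
Then $w$ is supported in $Q_T=\Omega_{\delta/2}\cap\{T/2<t<4T\}$, and
$w=\theta(t/T)v$ on $\Omega_\gamma$, where $\gamma=\delta/32$. We apply
Proposition~\ref{prop:spacetime} to $w$.

Choose $\phi_1\in\CIc(\RR)$ with $\phi_1(\mu)=\mu$ on $\supp\psi$. For
large $T$, on $\RR\times K'$,
$$
Pw=H^{-2}\phi_1(H^2P)\big(1_{\Omega_\gamma}w\big)
+\theta(t/T)H^{-2}\phi_1(H^2P)\big((1-1_{\Omega_\gamma})v\big).
$$
Estimate the first term by Lemma~\ref{lemma:weight} with
$\omega=(H+r)^{-1-\sigma}$, which is at most $r^{-1-\sigma}$ everywhere and
is comparable to $H^{-1-\sigma}$ on $K'$. Estimate the second by
\eqref{eq:far}. This gives
$$
\norm{Pw}_{L^2(\RR\times K')}\leq CH^{\sigma-1}\norm{r^{-1-\sigma}w}_M
+O(T^{-N})
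$$
for every $N$, with $C$ independent of $H$, $T$ and $u$. For $H\geq H_0$
the first term on the right is absorbed by $\cN(w)$. Fix such an $H$.

Next,
$\abs{(\Box+V)w}\lesssim\abs{\Psi_Hf}+T^{-1}\abs{\nabla_{t,x}v}+T^{-2}\abs{v}$,
and $T^\sigma r^{1-\sigma}\lesssim(rt)^{1/2}\lesssim T$ on $Q_T$. Therefore,
for every $N$,
$$
T^\sigma\cN(w)\lesssim\norm{(rt)^{1/2}\Psi_Hf}_{L^2(Q_T)}
+\norm{\nabla_{t,x}v}_{L^2(Q_T)}+\norm{t^{-1}v}_{L^2(Q_T)}+O(T^{-N}).
$$
Multiply by $T^{-\kappa}$, square, and sum over dyadic $T\geq T_0$. The
right side converges by \eqref{eq:fH}, \eqref{eq:apriori} and the
hypothesis on $\nabla_{t,x}v$. Since $w=v$ on
$\Omega_\gamma\cap\{T\leq t\leq2T\}$, this proves the conclusion of the
theorem on $\Omega_\gamma\cap\{t\geq T_0\}$. On the rest of $\Omega$ the
ratio $r/t$ is bounded below, so there the conclusion is just the
hypothesis together with \eqref{eq:apriori}.
\end{proof}

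\end{document}
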